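# The complete range of the Askey–Gasper inequality: a proof of Gasper's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all real $\alpha$ and $\beta>-1$ for which the sums $\sum_{k=0}^n P_k^{(\alpha,\beta)}(x)/P_k^{(\beta,\alpha)}(1)$ are nonnegative on $[-1,1]$ for every $n$. In the range that had remained open, the boundary is the transcendental Askey–Szegő curve that governs the positivity of $\int_0^X t^{-\beta}J_\alpha(t)\,dt$. This proves a conjecture made by Gasper in 1977.

## 1. Introduction

For real $\alpha$ and $\beta>-1$, let
$$S_n(x)=S_n^{(\alpha,\beta)}(x)=\sum_{k=0}^n\frac{P_k^{(\alpha,\beta)}(x)}{P_k^{(\beta,\alpha)}(1)},$$
where $P_k^{(\alpha,\beta)}$ is the Jacobi polynomial. A classical problem [1, 3] asks for which parameters
$$S_n^{(\alpha,\beta)}(x)\ge 0\qquad\text{for all } n\ge0,\ -1\le x\le 1. \tag{J}$$
Special cases include Fejér's inequalities for sine and Legendre sums, the Fejér–Jackson inequality, and the inequality used by de Branges [5] to prove the Bieberbach conjecture.

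### Known results

The two principal theorems are:

* (J) holds if $\beta\ge0$ and $\alpha+\beta\ge-2$ (Askey and Gasper [3]).
* (J) holds if $\beta\ge-\frac12$ and $\alpha+\beta\ge0$ (Gasper [13]).

There is also a necessary condition, which goes back to Szegő's note in [11]; see also [3]. For $\alpha>-1$ and $\beta<\alpha+1$,
$$\lim_{n\to\infty}\Big(\frac Xn\Big)^{\alpha-\beta+1}S_n\Big(\cos\frac Xn\Big)=2^\alpha\,\Gamma(\beta+1)\int_0^Xt^{-\beta}J_\alpha(t)\,dt .$$
For these parameters, (J) therefore implies
$$\int_0^Xt^{-\beta}J_\alpha(t)\,dt\ge0\qquad\text{for all }X>0. \tag{B}$$

We use the following facts about (B), which are collected in [9, Theorems A and B]. It fails when $\beta<-\frac12$. For $-1<\alpha<\frac12$, it holds if and only if $\beta\ge\beta(\alpha)$, where $\beta(\alpha)$ is the unique solution of
$$\int_0^{j_{\alpha,2}}t^{-\beta(\alpha)}J_\alpha(t)\,dt=0$$
and $j_{\alpha,2}$ is the second positive zero of $J_\alpha$ (Makai [15]; Askey and Steinig [4]). Cho, Chung and Yun [9, Corollary 5.1] proved that
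$$\max\Big(-\alpha-1,-\frac12\Big)<\beta(\alpha)\le-\frac{\alpha+1}3\qquad\Big(-1<\alpha<\frac12\Big). \tag{1.1}$$

Gasper [13, p. 444] conjectured that the necessary condition $\beta\ge\beta(\alpha)$ is also sufficient for (J); see also [2]. Brown, Koumandos and Wang [6, 7] proved this on the lines $\alpha=-\frac12$ and $\alpha=\beta$. Dimitrov and Merlo [10] gave numerical evidence for the general case. Castillo and Yakubovich [8] recently proved Askey's conjecture that $\beta(\alpha)$ is convex, and they note that their result does not settle the problem for finite sums.

### New results

**Theorem 1 (Gasper's conjecture).** *Let $-1<\alpha<\frac12$ and $\beta\ge\beta(\alpha)$. Then*
$$S_n^{(\alpha,\beta)}(x)>0\qquad\text{for all } n\ge0,\ -1<x\le1 .$$

The endpoint $x=-1$ must be excluded from the strict inequality, since $S_n(-1)=0$ for odd $n$. Theorem 1 leads to a complete solution of the problem.

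**Theorem 2.** *Let $\alpha\in\mathbb R$ and $\beta>-1$. Then (J) holds if and only if*
$$\beta\ \ge\ \begin{cases}\max(0,\,-\alpha-2),&\alpha\le-1,\\ \beta(\alpha),&-1<\alpha<\frac12,\\ -\frac12,&\alpha\ge\frac12 .\end{cases}$$
*In particular, (J) and (B) are equivalent whenever $\alpha>-1$ and $-1<\beta<\alpha+1$.*

### Method

There are two difficulties. On the critical curve the Bessel integral has a double zero, so the limit relation cannot give positivity even for large $n$. Also, the curve ends at $(\frac12,-\frac12)$, where $S_n$ is a multiple of the Fejér kernel and all its interior minima vanish. Error bounds must therefore tend to zero at the correct rate as the parameters approach this point.

We write both the Jacobi sum and the Bessel integral as a mean term minus an oscillating term, using the same kernel for both (Proposition 5). Near $x=1$, the Jacobi mean exceeds the Bessel mean by more than the possible loss in the oscillating term. Elsewhere, except very close to $x=-1$, the mean exceeds the whole amplitude of the oscillation.

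The kernel is the one in the Dirichlet–Mehler formulas of Gasper [12] and Koornwinder [14]. We integrate it along a vertical ray, as in Stieltjes' formula for Legendre polynomials, and we derive the form that we need. No machine computation is used.

## 2. Notation and a reduction

Write $F={}_2F_1$ and
$$\lambda=\alpha+\beta+1,\qquad x=\cos2\phi,\qquad y=\frac{1+x}2=\cos^2\phi,\qquad s=1-y=\sin^2\phi,$$
with $0\le\phi\le\pi/2$. The $k$th term of $S_n$ is
$$u_k(x)=\frac{k!}{(\beta+1)_k}P_k^{(\alpha,\beta)}(x)=(-1)^kR_k(y),\qquad R_k(y)=F(-k,k+\lambda;\beta+1;y). \tag{2.1}$$

If $c>0$ and $d>c-1$, the Jacobi polynomial $F(-k,k+d;c;t)$ equals $\prod_i(1-t/t_i)$, where $t_i>0$ and $\sum_i1/t_i=k(k+d)/c$. Hence
$$F(-k,k+d;c;t)>0\qquad\text{if } t\ge0 \text{ and } k(k+d)\,t<c. \tag{2.2}$$

Termwise integration of (2.1) gives Bateman's formula, used for this purpose in [1, 3]. For $h>0$,
$$S_n^{(\alpha-h,\beta+h)}(2y-1)=\frac1{B(\beta+1,h)}\int_0^1S_n^{(\alpha,\beta)}(2ty-1)\,t^\beta(1-t)^{h-1}dt .$$
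When $\lambda>0$, the polynomial $S_n$ is not identically zero. So (J) at one parameter point gives strict positivity on $(-1,1]$ at every point with the same $\lambda$ and larger $\beta$.

Under the hypotheses of Theorem 1, (1.1) gives $\lambda>0$ and $\beta>-\frac12$. If $\lambda\ge1$, the conclusion follows from Gasper's theorem at $(\lambda-\frac12,-\frac12)$. If $\lambda<1$ and $\beta>-(\alpha+1)/3$, it follows from the conclusion at $(\frac{3\lambda}2-1,-\frac\lambda2)$, which lies on the line $\beta=-(\alpha+1)/3$. In view of (1.1), it suffices to treat
$$-1<\alpha<\tfrac12,\qquad \beta(\alpha)\le\beta\le-\tfrac13(\alpha+1). \tag{2.3}$$

**We assume (2.3) in Sections 3–5, except in Lemma 3.** In particular, (B) holds. Put
$$p=\tfrac12-\alpha,\qquad q=\beta+\tfrac12,\qquad b=\frac{p+q}2,\qquad \varepsilon=p-q=1-\lambda .$$
Then
$$0<3q\le p<\tfrac32,\qquad 2q\le b<1,\qquad 0<\varepsilon<1 . \tag{2.4}$$
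We also put
$$\ell=\frac{p\,|1-p|}2\le \frac p2,\qquad L=\frac\ell q,\qquad C=\frac{2^q\,\Gamma(q+\frac12)}{\sqrt\pi}.$$
The function $q\mapsto\log C$ is convex. It vanishes at $q=0$, where its derivative is $-\gamma-\log2$ ($\gamma$ is Euler's constant), and it equals $-\frac12\log\frac\pi2$ at $q=\frac12$. Thus
$$-1.28\,q\le\log C\le-0.45\,q. \tag{2.5}$$

## 3. A common representation

### The mean term

**Lemma 3.** *For every $\alpha\in\mathbb R$, $\beta>-1$ and $0<y<1$,*
$$\lim_{t\uparrow1}\sum_{k\ge0}u_k(x)\,t^k=\tfrac12F\big(1,\tfrac\lambda2;\beta+1;y\big).$$

*Proof.* Let $T$ be the operator that multiplies the coefficient of $y^j$ in a power series by $j!/(\beta+1)_j$. It acts continuously on the holomorphic functions in any disc $|y|<y_0$. By (2.1), it maps $P_k^{(\lambda-1,0)}(2y-1)$ to $u_k$.

Jacobi's generating function [17, (4.4.5)] is
$$g(t,y):=\sum_kP_k^{(\lambda-1,0)}(2y-1)\,t^k=2^{\lambda-1}\rho^{-1}(1-t+\rho)^{1-\lambda},\qquad \rho=\sqrt{(1+t)^2-4ty}.$$
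For each $y_0<1$, the right side is holomorphic for $|y|<y_0$ and $t$ in a complex neighbourhood of $[0,1]$. The same is therefore true of $Tg$.

For small $t$ we have $Tg=\sum u_kt^k$. For fixed $y\in(0,y_0)$, the sequence $u_k$ grows at most polynomially [17, Theorem 8.21.8], so this identity persists for $0\le t<1$. Finally, $g(1,y)=\frac12(1-y)^{-\lambda/2}$, and applying $T$ gives the result. ∎

Now assume (2.3) again. Euler's transformation gives
$$F\big(1,\tfrac\lambda2;\beta+1;y\big)=s^{b-1}M(y),\qquad M(y):=F(\beta,b;\beta+1;y). \tag{3.1}$$
By Gauss's summation formula,
$$M_1:=M(1)=\frac{\Gamma(\beta+1)\Gamma(1-b)}{\Gamma(\lambda/2)}>0 .$$

### The kernel

For $\operatorname{Re}w\ge1$, define, with principal branches,
$$f(w)=F\Big(p,1-p;q;\frac{1-w}2\Big),\qquad m(w)=\frac{f(w)}w,\qquad \kappa(w)=\frac{(w-1)^{q-1}}{\Gamma(q)}f(w).$$

**Lemma 4.** *For $\operatorname{Re}w\ge1$,*
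$$\Big|m(w)-\frac1w\Big|\le L\,\frac{|w-1|}{|w|},\qquad |m'(w)|\le1+1.3L .$$

*Proof.* We first show that $|f'|\le L$. Put $z=(1-w)/2$, so that $\operatorname{Re}z\le0$. Differentiation and Euler's transformation give
$$f'(w)=-\frac{p(1-p)}{2q}(1-z)^{q-2}g(z),\qquad g(z)=F(-\varepsilon,2b-1;q+1;z).$$
We have $|g'(0)|\le\varepsilon$. By Euler's integral,
$$g'(z)=g'(0)\int_0^1(1-tz)^{\varepsilon-1}\,d\omega(t),$$
where $\omega$ is the beta distribution with the positive parameters $2b$ and $2-p$. Hence $|g'|\le\varepsilon$ and $|g''|\le\varepsilon(1-\varepsilon)$ in the half-plane.

It follows that $|g(z)|\le1+|z|$ there. For real $t$, Taylor's formula also gives
$$|g(it)|\le\sqrt{1+\varepsilon^2t^2}+\tfrac12\varepsilon(1-\varepsilon)t^2\le1+\tfrac12t^2 .$$
For $|t|\le2$ we have $1+t^2/2\le(1+t^2)^{3/4}$, by concavity in $t^2$. For $|t|\ge2$ we have $1+|t|\le\sqrt{2(1+t^2)}\le(1+t^2)^{3/4}$.

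Since $q<\frac12$, the function $(1-z)^{q-2}g(z)$ is thus bounded by $1$ on the imaginary axis. It tends to $0$ at infinity in the half-plane, so the maximum principle gives $|f'|\le L$.

Consequently $|f(w)-1|\le L|w-1|$, which is the first assertion. Also
$$|m'(w)|\le1+L\,\frac{|w|+|w-1|}{|w|^2}.$$
Write $|w|=\sec\theta$ with $0\le\theta<\pi/2$. Since $|w-1|^2\le|w|^2-1$, the last fraction is at most $\cos\theta\,(1+\sin\theta)\le3\sqrt3/4<1.3$. ∎

The standard behaviour of $F$ at infinity gives $f(w)=O(|w|^{\max(-p,\,p-1)}\log|w|)$. Since $p+q<2$, we get $\kappa(w)=O(|w|^{-\delta})$ at infinity in $\operatorname{Re}w\ge1$, for some $\delta>0$.

The Laplace transform of $\kappa$ is classical [16, (13.4.8), (10.39.6)]:
$$\int_1^\infty e^{-zw}\kappa(w)\,dw=\sqrt{2/\pi}\;z^{-\beta}K_\alpha(z)\qquad(\operatorname{Re}z>0). \tag{3.2}$$
Multiply by $z^{t-1}$ and integrate over $z>0$. By [16, (10.43.19)] and the duplication formula,
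$$\int_1^\infty\kappa(w)\,w^{-t}dw=2^{-q}\,\frac{\Gamma\big(\frac{t-\beta+\alpha}2\big)\Gamma\big(\frac{t-\beta-\alpha}2\big)}{\Gamma\big(\frac t2\big)\Gamma\big(\frac{t+1}2\big)}\qquad(t\ge1). \tag{3.3}$$

### The two formulas

Let $G$ be a random variable with density $t^{q-1}e^{-t}/\Gamma(q)$ on $(0,\infty)$, so that $\mathbb E\,G^j=(q)_j$. For $X>0$, put
$$A_0(X)=\mathbb E\;m(1+iG/X).$$
Given $n\ge0$ and $0<\phi<\pi/2$, put
$$N=2n+\lambda+1,\qquad Y=N\sin\phi\cos\phi,\qquad r=G/N,$$
$$w=\cosh r+i\cot\phi\,\sinh r,\qquad \xi=\frac{\sinh r}r-i\tan\phi\,\frac{\cosh r-1}r,\qquad A=\mathbb E\big[\xi^{q-1}m(w)\big].$$
Both $w$ and $\xi$ have real part at least $1$.

**Proposition 5.** *For $X>0$,*
$$C\sqrt{\frac\pi2}\int_0^Xt^{-\beta}J_\alpha(t)\,dt=M_1-CX^{-q}\operatorname{Re}\big[e^{i(X+\pi p/2)}A_0(X)\big]. \tag{3.4}$$
*For $n\ge0$ and $0<\phi<\pi/2$,*
$$2s^{1-b}S_n(x)=M(y)-CY^{-q}\operatorname{Re}\big[e^{i(N\phi+\pi p/2)}A\big]. \tag{3.5}$$
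*Moreover, $S_n(x)\to\frac12s^{b-1}M(y)>0$ as $n\to\infty$.*

*Proof of (3.4).* Integrate (3.2) from $0$ to $z$ and let $z\to-iX$. Using $K_\alpha(-it)=\frac{\pi i}2e^{i\pi\alpha/2}H^{(1)}_\alpha(t)$, we get
$$e^{i\pi\varepsilon/2}\int_1^\infty\kappa(w)\,\frac{1-e^{iXw}}w\,dw=\sqrt{\frac\pi2}\int_0^Xt^{-\beta}H_\alpha^{(1)}(t)\,dt .$$
Multiply by $C$ and take real parts. By (3.3) and the reflection formula,
$$C\cos\frac{\pi\varepsilon}2\int_1^\infty\kappa(w)\frac{dw}w=M_1.$$
Rotating the contour to the ray $1+i[0,\infty)$ gives
$$\int_1^\infty\kappa(w)e^{iXw}\frac{dw}w=e^{i(X+\pi q/2)}X^{-q}A_0(X).$$
Since $\varepsilon+q=p$, this proves (3.4).

*Proof of (3.5).* Fix $k$ and let $\nu=2k+\lambda>0$. On the half-strip $\Omega=\{0<\operatorname{Re}\zeta<\pi,\ \operatorname{Im}\zeta>0\}$, define
$$U_k(\zeta)=\int_\zeta^{\zeta+i\infty}\kappa\Big(\frac{\sin\psi}{\sin\zeta}\Big)e^{i\nu\psi}\,d\psi .$$
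At $\psi=\zeta+ir$, the argument of $\kappa$ is $\cosh r+i\cot\zeta\,\sinh r$, and $\operatorname{Re}(i\cot\zeta)>0$. Thus $U_k$ is holomorphic in $\Omega$ and extends continuously to the interval $(0,\pi/2)$.

First take $\zeta=\frac\pi2+it$, so that $z:=\sin\zeta=\cosh t>1$. Then
$$U_k(\zeta)=ie^{i\pi\nu/2}\,z\int_1^\infty\kappa(w)\,\frac{e^{-\nu\tau}}{\sinh\tau}\,dw,\qquad\text{where }\cosh\tau=zw .$$
By [16, (15.4.18)],
$$\frac{e^{-\nu\tau}}{\sinh\tau}=2^{-\nu}\sum_{j\ge0}\frac{(\frac{\nu+1}2)_j(\frac\nu2+1)_j}{(\nu+1)_j\,j!}\,(\cosh\tau)^{-\nu-1-2j}.$$
The terms are positive and the integral converges absolutely, so we may integrate termwise. Formula (3.3) gives
$$U_k(\zeta)=ie^{i\pi\nu/2}\,\frac{2^{-q}\,k!\,\Gamma(k+\alpha+1)}{\sqrt\pi\,\Gamma(\nu+1)}\,z^{-\nu}F(k+1,k+\alpha+1;\nu+1;z^{-2}).$$

On the other hand, Rodrigues' formula, $k$ integrations by parts and Euler's integral give
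$$\int_0^1\frac{v^\alpha(1-v)^\beta P_k^{(\alpha,\beta)}(1-2v)}{z^2-v}\,dv=(-1)^k\frac{\Gamma(k+\alpha+1)\Gamma(k+\beta+1)}{\Gamma(\nu+1)\,z^{2k+2}}F(k+1,k+\alpha+1;\nu+1;z^{-2}).$$
Comparing the two expressions, we obtain
$$e^{-i\pi\lambda/2}U_k(\zeta)=\frac{i\,z^{2-\lambda}}{\pi C}\int_0^1\frac{v^\alpha(1-v)^\beta u_k(1-2v)}{z^2-v}\,dv .$$
The map $z=\sin\zeta$ takes $\Omega$ onto the right half-plane with $(0,1]$ removed. So this identity holds throughout $\Omega$ by analytic continuation.

Let $\zeta\to\phi\in(0,\pi/2)$. Then $z^2\to s$ from the upper half-plane. The Cauchy integral has a finite limit with imaginary part $-\pi s^\alpha y^\beta u_k(x)$. Taking real parts gives
$$s^{1-b}u_k(x)=Cy^{-\beta}\operatorname{Re}\big[e^{-i\pi\lambda/2}U_k(\phi)\big]. \tag{3.6}$$

On the ray $\psi=\phi+ir$, $r>0$, we have
$$\sum_{k>n}e^{i(2k+\lambda)\psi}=\frac{i\,e^{iN\psi}}{2\sin\psi},$$
and the partial sums are bounded by $e^{-Nr}/\sin\phi$. By (3.6) and dominated convergence, $\sum u_k(x)$ converges and
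$$2s^{1-b}\sum_{k>n}u_k(x)=Cy^{-\beta}\operatorname{Re}\Big[e^{i\pi\varepsilon/2}\int_\phi^{\phi+i\infty}\kappa\Big(\frac{\sin\psi}{\sin\phi}\Big)\frac{e^{iN\psi}}{\sin\psi}\,d\psi\Big].$$
On this ray, $\sin\psi/\sin\phi=w$ and $w-1=ir\xi\cot\phi$. The last integral therefore equals
$$e^{i(N\phi+\pi q/2)}\,\frac{(\cot\phi)^{q-1}}{\sin\phi}\,N^{-q}A .$$
Since $y^{-\beta}=(\cos\phi)^{1-2q}$, we conclude that
$$2s^{1-b}\sum_{k>n}u_k(x)=CY^{-q}\operatorname{Re}\big[e^{i(N\phi+\pi p/2)}A\big].$$
By Abel's theorem, Lemma 3 and (3.1), the full series has sum $\frac12s^{b-1}M(y)$, which is positive because $\lambda>0$. This proves (3.5) and the last assertion. ∎

## 4. Three estimates

The first estimate measures how much larger the Jacobi mean is than the Bessel mean.

**Lemma 6.** *For $0\le y<1$,*
$$M(y)\ge M_1^{\,y},\qquad M(y)-M_1\ge bs\Big(\frac1{1+b}+\frac13\log\frac1s\Big). \tag{4.1}$$
*Moreover,*
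$$M_1\le1-\frac b{1-b}\cdot\frac{1-2q}{1+2q}\le\frac1{1+b}. \tag{4.2}$$

*Proof.* Put $\mu=-\beta=\frac12-q$. Then
$$M(y)=1-\sum_{j\ge1}\frac{\mu}{j-\mu}\frac{(b)_j}{j!}\,y^j .$$
So $M$ is concave, and $M(y)\ge(1-y)+yM_1\ge M_1^y$.

Euler's transformation shows that
$$-(1-y)^bM'(y)=\frac{\mu b}{1-\mu}F\big(1,\tfrac\lambda2;2-\mu;y\big),$$
which is increasing in $y$. Integrating $-M'$ over $[y,1]$ therefore gives
$$M(y)-M_1\ge\frac{-sM'(y)}{1-b}=\frac{bs}{1-b}\sum_{j\ge0}\frac\mu{j+1-\mu}\,\frac{(1+b)_j}{j!}\,y^j .$$
By (2.4) we have $\mu\ge(1-b)/2$, and hence
$$\frac\mu{j+1-\mu}\ge\frac{1-b}{2j+1+b}.$$
Taking $y=0$ gives (4.2). For $j\ge1$,
$$\frac{(1+b)_j}{j!\,(2j+1+b)}\ge\frac{1+b}{2j+1+b}\ge\frac1{3j},$$
and summing over $j$ gives (4.1). ∎

The second estimate comes from applying (B) at a single point.

**Lemma 7.** *We have $p<7q$ and $\log M_1\ge\log C-2.57\,q$.*

*Proof.* Take $X=2\pi(1-p/4)\in(\frac{5\pi}4,2\pi)$ in (3.4). The exponential equals $1$, so (B) gives
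$$M_1\ge CX^{-q}\operatorname{Re}A_0(X).$$
By Lemma 4, $\operatorname{Re}m(1+it)\ge1-t^2-Lt$ for $t\ge0$. Hence $\operatorname{Re}A_0(X)\ge1-\eta$, where
$$\eta=\frac\ell X+\frac{q(1+q)}{X^2}\le\frac p{4\pi}+\frac{24\,q}{25\pi^2}\le0.08\,p+0.1\,q\le0.17 .$$
Here we used $|1-p|\le1-p/4$. Since $\log(1-\eta)\ge-1.1\,\eta$ on $[0,0.17]$ and $\log2\pi<1.84$, we obtain
$$\log M_1\ge\log C-1.95\,q-0.088\,p. \tag{4.3}$$

Suppose that $p\ge7q$, that is, $b\ge4q$. Then $\frac{1-2q}{1+2q}\ge1-4q\ge1-b$, so (4.2) gives $M_1\le1-b\le e^{-b}$. Combining this with (4.3), (2.5) and $p\le2b$ yields
$$b\le3.23\,q+0.088\,p\le\Big(\frac{3.23}4+0.176\Big)b<b,$$
a contradiction. Thus $p<7q$, and (4.3) gives the second assertion. ∎

The third estimate compares the two oscillating terms. Its factor $bs$ matches the one in (4.1).

**Lemma 8.** *Suppose that $N\ge9$, $0<\phi\le\pi/4$ and $Z:=N\sin\phi\ge2$. Then*
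$$|A-A_0(N\phi)|\le\frac{7\,bs}{3Z}.$$

*Proof.* Put $\sigma=\sin\phi$, $\Delta=qs/Z$ and $w_0=1+ir/\phi$. Then $A_0(N\phi)=\mathbb E\,m(w_0)$.

Since $\operatorname{Re}\xi\ge1$, we have $|\xi^{q-1}|\le1$ and $|\xi^{q-1}-1|\le|\xi-1|$. Write
$$\xi^{q-1}m(w)-m(w_0)=\xi^{q-1}\big(m(w)-m(w_0)\big)+(\xi^{q-1}-1)\,m(w_0).$$
Lemma 4 then gives
$$|A-A_0(N\phi)|\le(1+1.3L)\,\mathbb E|w-w_0|+\mathbb E|\xi-1|+\frac L\sigma\,\mathbb E\big[r|\xi-1|\big]. \tag{4.4}$$

On $(0,\pi/4]$ we have
$$\cot\phi\le1/\sigma,\qquad \tan\phi\le\sqrt2\,\sigma,\qquad 0\le\phi^{-1}-\cot\phi\le0.39\,\sigma.$$
The last upper bound holds at both ends of the interval, and it compares a convex function with a concave one. Therefore
$$|w-w_0|\le(\cosh r-1)+\frac{\sinh r-r}\sigma+0.39\,\sigma r,$$
$$r|\xi-1|\le(\sinh r-r)+\sqrt2\,\sigma(\cosh r-1).$$

Let $e_j=\mathbb E\,r^j/j!=(q)_j/(j!\,N^j)$. Since $q<\frac12$ and $Z\ge2$,
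$$\sigma e_1=\Delta,\qquad e_2\le\tfrac38\Delta,\qquad e_3/\sigma\le\tfrac5{32}\Delta .$$
Also $e_{j+1}\le e_j/9$, so $e_j+e_{j+2}+e_{j+4}+\dots\le\frac{81}{80}e_j$. Expanding the hyperbolic functions in power series, we find
$$\begin{aligned}
\mathbb E|w-w_0|&\le\tfrac{81}{80}\big(e_2+e_3/\sigma\big)+0.39\,\sigma e_1\le0.93\,\Delta,\\
\mathbb E|\xi-1|&\le\tfrac{81}{80}\big(e_2/3+\sigma e_1/\sqrt2\big)\le0.85\,\Delta,\\
\sigma^{-1}\,\mathbb E\big[r|\xi-1|\big]&\le\tfrac{81}{80}\big(e_3/\sigma+\sqrt2\,e_2\big)\le0.70\,\Delta .
\end{aligned}$$
The right side of (4.4) is thus at most $(1.78\,q+1.91\,\ell)\,s/Z$. Finally, $\ell\le p/2=b-q/2$ and $q\le b/2$, so
$$1.78\,q+1.91\,\ell\le1.91\,b+0.825\,q<\tfrac73\,b. \qquad ∎$$

## 5. Proof of Theorem 1

By Section 2 we may assume (2.3). At $x=1$ every $u_k$ is positive, so let $0<y<1$.

### Step 1: $n\le3$

Put $c=\beta+1=\frac12+q$. From (2.1),
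$$S_0=1,\qquad S_1=\frac{(\lambda+1)y}c,\qquad S_2=1-\frac{\lambda+3}c\,y+\frac{(\lambda+2)(\lambda+3)}{c(c+1)}\,y^2,$$
$$S_3=\frac{(\lambda+3)y}c\Big[2-\frac{2(\lambda+5)}{c+1}\,y+\frac{(\lambda+4)(\lambda+5)}{(c+1)(c+2)}\,y^2\Big].$$
The two quadratics have negative discriminant exactly when $c>\frac{\lambda+3}{3\lambda+5}$ and $c>\frac2{\lambda+3}$, respectively. These conditions are
$$q>\frac{\varepsilon}{2(3\lambda+5)}\qquad\text{and}\qquad q>\frac\varepsilon{2(\lambda+3)}.$$
Both hold, because Lemma 7 gives $\varepsilon<6q$. Thus $S_0,\dots,S_3$ are positive.

From now on $n\ge4$, so $N>9$.

### Step 2: $0<y\le2/N^2$

For $k\le n$ we have $k(k+\lambda+1)y<N^2y/4\le\frac12<c$. Comparing coefficients gives
$$R_k(y)-R_{k+1}(y)=\frac{(2k+\lambda+1)\,y}c\,F(-k,k+\lambda+1;c+1;y).$$
By (2.2), $R_0>R_1>\dots>R_n>0$. Hence $S_n=\sum_{k\le n}(-1)^kR_k>0$.

### Step 3: $2/N^2\le y\le\frac12$

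Here $\cot\phi\le1$, so
$$\frac{|w-1|^2}{|w|^2}\le\frac{(\cosh r-1)^2+\sinh^2r}{\cosh^2r}=2\Big(1-\frac1{\cosh r}\Big)\le r^2 .$$
Lemma 4 gives $|A|\le1+L\,\mathbb E\,r=1+\ell/N$. By Lemma 7, $\ell<3.5\,q$, so $|A|\le e^{0.39q}$.

By (3.5), it suffices to prove $M(y)>CY^{-q}e^{0.39q}$. Using (4.1), Lemma 7 and (2.5), we get
$$\begin{aligned}
\log\frac{M(y)}{CY^{-q}e^{0.39q}}&\ge-(1-y)\log C-2.57\,qy+q\log Y-0.39\,q\\
&\ge q\,\big(\log Y+0.06-3.02\,y\big).
\end{aligned}$$
Since $Y=N\sqrt{y(1-y)}$, the expression in parentheses is concave in $y$. It is enough to check the two endpoints.

* At $y=\frac12$ it exceeds $\log4.5-1.45>0$.
* At $y=2/N^2<0.025$ we have $Y^2>1.95$, so it exceeds $0.33+0.06-0.08>0$.

Hence $S_n(x)>0$ in this range.

### Step 4: $\frac12<y<1$

Fix $x$ and suppose that $S_n(x)\le0$ for some $n$. By Proposition 5 the sequence $S_n(x)$ has a positive limit, so it attains its minimum. Let $n$ be an index where it does. Then $S_n(x)\le0$, Step 1 gives $n\ge4$, and
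$$u_n(x)\le0\le u_{n+1}(x).$$
The contiguous relation [17, (4.5.4)]
$$Ns\,P_n^{(\alpha+1,\beta)}(x)=(n+\alpha+1)P_n^{(\alpha,\beta)}(x)-(n+1)P_{n+1}^{(\alpha,\beta)}(x)$$
now shows that $F(-n,n+\lambda+1;\alpha+2;s)\le0$. By (2.2),
$$\tfrac14N^2s>n(n+\lambda+1)\,s\ge\alpha+2>1 .$$
With $\sigma=\sin\phi$, it follows that $Z=N\sigma\ge\max(2,9\sigma)$. In particular, Lemma 8 applies. Also $Y=Z\cos\phi>1$, so $CY^{-q}\le1$.

Put $X=N\phi$. By (B) and (3.4),
$$CX^{-q}\operatorname{Re}\big[e^{i(X+\pi p/2)}A_0(X)\big]\le M_1 .$$
Inserting this into (3.5) gives
$$2s^{1-b}S_n(x)\ge\big(M(y)-M_1\big)-M_1\big((X/Y)^q-1\big)-|A-A_0(X)| . \tag{5.1}$$

The ratio $X/Y=\phi/(\sin\phi\cos\phi)=F(1,1;\frac32;s)$ is convex in $s$. It equals $1$ at $s=0$ and $\pi/2$ at $s=\frac12$. So $X/Y\le1+(\pi-2)s$, and by (4.2) and $q\le b/2$,
$$M_1\big((X/Y)^q-1\big)\le\frac{q(\pi-2)s}{1+b}\le\frac{0.58\,bs}{1+b}.$$
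Substitute this bound, (4.1) and Lemma 8 into (5.1). Since $b<1$, we obtain
$$2s^{1-b}S_n(x)\ge bs\Big(0.21+\frac23\log\frac1\sigma-\frac7{3Z}\Big). \tag{5.2}$$

The right side is positive, as the following two cases show.

* If $\sigma\le\frac29$, then $Z\ge2$ and $\log4.5>1.5$ show that the expression in parentheses exceeds $1.21-\frac76>0$.
* If $\frac29\le\sigma\le\frac1{\sqrt2}$, we use $Z\ge9\sigma$. The function $\sigma\big(0.21+\frac23\log\frac1\sigma\big)$ is concave, and its values at the two endpoints exceed $0.268$ and $0.31$. Both are larger than $\frac7{27}$.

This contradicts $S_n(x)\le0$ and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

**Sufficiency.** For $\alpha\le-1$ this is the theorem of Askey and Gasper. For $\alpha\ge\frac12$ it is Gasper's theorem. For $-1<\alpha<\frac12$ it is Theorem 1.

**Necessity.** Assume (J). Suppose first that $\alpha>-1$. If $\beta\ge0$, there is nothing to prove. If $\beta<0$, then (J) implies (B), and the facts about (B) recalled in Section 1 give the stated bound.

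Now let $\alpha\le-1$. Since $S_1=(\lambda+1)y/(\beta+1)$, we must have $\lambda\ge-1$, that is, $\beta\ge-\alpha-2$. It remains to exclude $\beta<0$.

If $\beta<0$, then $-1\le\lambda<0$, so every nonconstant Taylor coefficient of $F(1,\frac\lambda2;\beta+1;y)$ is negative. As $y\uparrow1$, this function tends to $-\infty$ if $\beta\le\lambda/2$, and to $\beta/(\beta-\lambda/2)<0$ otherwise. It is therefore negative for some $y\in(0,1)$.

On the other hand, (J) gives
$$\sum_{k\ge0}u_k(x)t^k=(1-t)\sum_{n\ge0}S_n(x)t^n\ge0\qquad(0\le t<1).$$
Letting $t\uparrow1$ contradicts Lemma 3. Hence $\beta\ge0$. ∎
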